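# Broad Color Octets at the Tevatron and the LHC: Optimal Bounds for Any Line Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** A color-octet boson that generates a top-quark forward-backward asymmetry also produces any heavy quark to which it couples. Existing predictions for this production assume a line shape, although the couplings of interest make the width comparable to the mass. We remove this assumption. For any propagator with a positive spectral density and a mass gap, we bound the amplitude over any mass window above the gap from below, in terms of its value below the gap. We construct the propagator that attains the bound, and give an exact variational formula for the smallest integrated rate. An asymmetry therefore forces a minimum production of strongly coupled quarks, whatever the width and the other decay modes of the octet. Conversely, data above the cutoff of the effective theory constrain its contact interaction. At equal sensitivity to the amplitude, the constraint is up to four times stronger than the one from data below the cutoff.

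## I. Introduction

If electroweak symmetry breaking originates in new strong dynamics, the resonances of the new sector need not be narrow. A vector boson coupled strongly enough to condense fermions has a width of the order of its mass. Its line shape then depends on dynamics that cannot be computed reliably.

Burdman, de Lima and Matheus [1] studied such a sector, made of a massive color octet and a condensing fourth generation. Scanning the couplings at $M_G=1$ and $1.5$ TeV, they found that an octet contribution of $0.16\pm0.07$ to the top asymmetry $A_{FB}^t$ goes with fourth-generation production at the LHC an order of magnitude or more above QCD. Since then the minimal sequential fourth generation has been excluded [2]. The final Tevatron asymmetry, $0.128\pm0.025$ [3], also agrees with the Standard Model (SM) value $0.095\pm0.007$ [4]. The underlying question remains, and it applies equally to vector-like quarks and to the top itself: how much production above threshold is forced by an interaction measured below it?

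In this paper we answer that question for an arbitrary octet self-energy. The scan over masses and widths is replaced by an inequality with the best possible constant.

The closest earlier results assume either a resonance shape or an inaccessible mediator. Refs. [5] constrain a single octet resonance, and Haisch and Westhoff bound the asymmetry it can give. Delaunay *et al.* [6] obtain a minimum $t\bar t$ excess from the asymmetry when the new physics is heavy enough to be a contact interaction. Barceló *et al.* [7] show that new decay channels can hide a lighter octet, and our result gives the limit of that mechanism. Model-independent analyses discard data above the cutoff [8], or assign uncertainties that remove their constraining power [9]. We show that for $s$-channel exchange these data can be used.

The tools are classical. Spectral representations have been applied to new physics in Refs. [10]. The phase representation is due to Aronszajn and Donoghue [11], and related methods bound hadronic form factors [12] and passive media [13]. To our knowledge the optimal bounds (12) and (19) and their collider consequences are new.

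Section II defines the effective theory, and Section III derives the optimal bound. Section IV applies it to heavy quarks and total rates. Section V gives numerical consequences, and we conclude in Section VI.

## II. Effective Theory

We take the interaction of Ref. [1],

$$
\mathcal L=G^a_\mu\sum_f\bar f\gamma^\mu T^a\,(g_V^f+g_A^f\gamma_5)f ,\qquad g_{V,A}^f=\tfrac12(g_R^f\pm g_L^f), \tag{1}
$$

with universal couplings for the massless light quarks $q$. We work at leading order in $\alpha_s$ at a fixed scale, keep the vertices pointlike, and neglect loop-induced mixing with the gluon. Only the transverse propagator contributes. In place of $1/(M_G^2-s)$ we allow any

$$
D(s)=D(0)+s\int\frac{d\rho(x)}{x\,(x-s-i0)},\qquad D(0)>0,\quad d\rho\ge0 . \tag{2}
$$

This Källén–Lehmann form includes any width, any number of peaks and any additional decay channels.

We say that the sector has a *gap* $\Lambda$ if $\rho$ vanishes below $\Lambda^2$. Decays into SM quarks violate this condition, and Section III includes the resulting correction exactly.

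Let $F=-sD/g_s^2$ and $v_f=g_V^qg_V^fF$, and let $\beta$ be the velocity of $f$ and $c=\cos\theta$. The cross section for $q\bar q\to f\bar f$ is [14]

$$
\begin{aligned}
\frac{d\hat\sigma}{dc}=\frac{\pi\alpha_s^2\beta}{9s}\Big\{&(2-\beta^2+\beta^2c^2)\big[|1+v_f|^2+|g_A^qg_V^fF|^2\big]\\
&+\beta^2(1+c^2)\big[(g_V^q)^2+(g_A^q)^2\big]|g_A^fF|^2\\
&+4\beta c\,g_A^qg_A^f\,\mathrm{Re}\big[(1+2v_f)F^*\big]\Big\}.
\end{aligned} \tag{3}
$$

Its integral, divided by the QCD value for the same initial state, is

$$
r_f=|1+v_f|^2+|g_A^qg_V^fF|^2+\frac{2\beta^2}{3-\beta^2}\big[(g_V^q)^2+(g_A^q)^2\big]|g_A^fF|^2 . \tag{4}
$$

The central quantity is the axial top amplitude in units of gluon exchange,

$$
a(s)=g_A^qg_A^tF(s).
$$

By Eq. (3), the partonic top asymmetry is $\hat A=\kappa\,\mathrm{Re}[(1+2v_t)a^*]/r_t$, where $\kappa=3\beta/(3-\beta^2)$.

Write $\delta=\arg D$ and $v_t=\lambda e^{i\delta}$ with $\lambda$ real. At the masses where the asymmetry is measured we assume $\delta\le\pi/2$ and $\lambda\ge-1/2$. These conditions say that we are below the resonance and that the octet cancels at most half of the gluon amplitude. With $C=\cos\delta$,

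$$
\begin{aligned}
|1+v_t|^2-(C+2\lambda)&=(\lambda-1+C)^2+C(1-C)\ge0,\\
|1+v_t|^2+(C+2\lambda)&=\lambda^2+(1+C)(1+2\lambda)\ge0 .
\end{aligned}
$$

Since $|\mathrm{Re}[(1+2v_t)a^*]|=|a|\,|C+2\lambda|$ and $r_t\ge|1+v_t|^2$, we obtain

$$
|\hat A(s)|\le\kappa(s)\,|a(s)| . \tag{5}
$$

Equality is approached for $g_V^q=0$ and small $a$.

## III. Constraining the Line Shape

We now relate $a$ at a point $0<s_0<\Lambda^2$ to its modulus on a window $W=[s_1,s_2]$ with $s_1\ge\Lambda^2$. Nothing beyond Eq. (2) is assumed above $s_2$.

### A. The bound

Equation (2) gives $0\le\arg D\le\pi$ in the upper half plane. Such a function is determined up to normalization by its boundary phase $\delta(x)\in[0,\pi]$, and every measurable phase in this range occurs [11]. For almost every real $s$,

$$
\ln\left|\frac{D(s)}{D(s_0)}\right|=\frac1\pi\,\mathrm{PV}\!\int_{-\infty}^{\infty}dx\,\delta(x)\left[\frac1{x-s}-\frac1{x-s_0}\right]. \tag{6}
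$$

We take $\delta$ to be Lipschitz on $[0,\Lambda^2]$ with $\delta(0)=0$. For an exact gap it vanishes there. The same formula holds for $a\propto sD$ if $\delta$ is increased by $\pi$ on $x<0$.

The idea is to average Eq. (6) with a weight that removes the unknown phase inside $W$. Let $R(z)=\sqrt{(z-s_1)(z-s_2)}$, cut along $W$ and with $R\sim z$ at infinity. Define

$$
k(z)=\frac{|R(s_0)|}{(z-s_0)R(z)},\qquad 
\omega(s)=\frac{|R(s_0)|}{\pi(s-s_0)\sqrt{(s-s_1)(s_2-s)}} . \tag{7}
$$

The function $k$ has residue $-1$ at $s_0$, and $k(s+i0)=-i\pi\omega(s)$ on $W$. Cauchy's theorem gives

$$
k(z)=\int_W\frac{\omega(s)\,ds}{z-s}-\frac1{z-s_0}. \tag{8}
$$

Since $k=O(z^{-2})$, we have $\int_W\omega=1$. This weight is the harmonic measure of $W$ seen from $s_0$.

We now average Eq. (6) over $\omega$. The integrals may be exchanged by the $L^p$ duality of the Hilbert transform, because $\omega\in L^p$ for $1<p<2$ and $\delta$ is bounded. The real part of $k$ vanishes on $W$, so

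$$
\int_W\omega\ln\left|\frac{a(s)}{a(s_0)}\right|ds=\int_{-\infty}^0k\,dx+\frac1\pi\,\mathrm{PV}\!\int_{x\notin W}\delta\,k\,dx . \tag{9}
$$

The kernel $k$ is positive for $x<0$ and for $x>s_2$, where we use $\delta\ge0$. Physics beyond the window can thus only raise the average. The kernel is negative on $(\Lambda^2,s_1)$, where we use $\delta\le\pi$.

To do the integrals, set

$$
y(x)=\sqrt{\frac{1-x/s_1}{1-x/s_2}},\qquad b=\sqrt{\frac{s_2}{s_1}},\qquad 
\mathcal G(x)=\ln\left|\frac{y_0+y(x)}{y_0-y(x)}\right|, \tag{10}
$$

with $y_0=y(s_0)$ and $y_\Lambda=y(\Lambda^2)$. Differentiation gives $\mathcal G'=k$ for $x<s_1$. Also $y(-\infty)=b$, $y(0)=1$ and $\mathcal G(s_1)=0$. The right side of Eq. (9) is therefore at least $\mathcal G(0)-\mathcal G(-\infty)-\mathcal G(\Lambda^2)-P$, where

$$
P=-\frac1\pi\,\mathrm{PV}\!\int_0^{\Lambda^2}\!\delta\,k\,dx=\frac1\pi\int_0^{\Lambda^2}\!\delta'(x)\big[\mathcal G(x)-\mathcal G(\Lambda^2)\big]dx . \tag{11}
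$$

Exponentiating, and using $s/s_2=(1-y^2)/(b^2-y^2)$, we arrive at the main result:

$$
\boxed{\;|a(s_0)|\le e^{P}\,\Phi(s_0)\,\exp\!\int_W\omega\ln|a|\,ds\;\le\;e^{P}\,\Phi(s_0)\,\sup_W|a|\;} \tag{12}
$$

$$
\Phi(s)=\frac{1-y}{1+y}\,\frac{b+y}{b-y}\,\frac{y+y_\Lambda}{y-y_\Lambda}
=\frac{s}{s_2}\left(\frac{b+y}{1+y}\right)^2\frac{y+y_\Lambda}{y-y_\Lambda},\qquad y=y(s). \tag{13}
$$

For an exact gap $P=0$. For a window that starts at the gap, $y_\Lambda=0$ and the last factor is 1.

The correction $P$ involves only the phase below the gap. Suppose that $s_1=\Lambda^2$ and $\delta'\le\eta/\Lambda^2$ below it. Integrating $\mathcal G\ge0$ by parts against $x-s_0$ gives

$$
P\le\frac{\eta}{\pi\Lambda^2}\left[s_0\ln\frac{1+y_0}{1-y_0}+|R(s_0)|\ln\frac{b+1}{b-1}\right]. \tag{14}
$$

From here on we set $P=0$ unless stated otherwise.

### B. The best-hidden octet

The factor $\Phi$ cannot be reduced. Consider $D_*(s)=\Phi(s)/s$. The upper half $s$ plane maps onto the fourth quadrant in $y$, and $W$ maps onto $y=-i\tau$ with $\tau>0$. There each factor in the first form of Eq. (13) has unit modulus, and

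$$
\arg D_*=2\Big[\arctan\tau-\arctan\frac\tau b\Big]+\Big[\pi-2\arctan\frac{\tau}{y_\Lambda}\Big].
$$

Both brackets are non-negative, and their sum is at most $\pi$ because $y_\Lambda<1$. On the rest of the real axis the phase is $\pi$ on $(\Lambda^2,s_1)$ and zero elsewhere.

The phase is a bounded harmonic function, so it lies in $[0,\pi]$ throughout the half plane. Hence $D_*$ has the form (2) with gap $\Lambda$. Since $|sD_*|=1$ on $W$, it saturates both inequalities in Eq. (12), for all $s_0$ at once.

For $s_1=\Lambda^2$ and $s_2\to\infty$,

$$
D_*(s)=\frac1{2\Lambda^2-s-2i\Lambda\sqrt{s-\Lambda^2}} . \tag{15}
$$

The best-hidden octet is thus a Flatté resonance [15] whose mass and width both equal $\sqrt2\,\Lambda$.

### C. Contact interactions and running widths

Take $s_0\to0$ and a window from $\Lambda$ to $E=b\Lambda$. The slope $a'(0)$ is the four-fermion coefficient divided by $g_s^2$, and Eq. (12) becomes

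$$
|a'(0)|\le\left(\frac{\Lambda+E}{2\Lambda E}\right)^2\sup_W|a| . \tag{16}
$$

The contact-interaction formula therefore stays valid as a bound across the resonance region, provided the energy is taken to be the harmonic mean of the ends of the window.

The same limit on $|a|$, imposed only below the cutoff, gives $|a'(0)|\le\sup|a|/\Lambda^2$. This follows because $D$ increases there, and a constant $D$ saturates it. Equation (16) is stronger by the factor $[2b/(1+b)]^2$, which is $2.25$ for $b=3$ and tends to 4.

Equation (16) also tests approximate line shapes. Take $M_G=1.5\Lambda$ and two quarks of mass $\Lambda/2$ with $g_V=2\pi$, the largest coupling allowed in Ref. [1]. The running-width propagator for these channels has

$$
D^{-1}=M_G^2-s-\tfrac{i\pi}{6}\,s\,\beta(3-\beta^2).
$$

With $u=\Lambda^2/s$,

$$
|sD|^{-2}=\big(\tfrac94u-1\big)^2+\tfrac{\pi^2}{9}\big(1-\tfrac34u^2-\tfrac14u^3\big).
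$$

The minimum on $[0,1]$ is $0.858$, at $u=0.56$, so $\sup|sD|=1.08$. Equation (16) requires at least $4\Lambda^2D(0)=1.78$. The peak of $|sD|^2$ is thus 2.7 times lower than any propagator of the form (2) permits. The cause is the omitted real part of the self-energy.

### D. Without positivity

With several octets, or with strong vertex corrections, $a(s)$ becomes a form factor whose phase is unrestricted. A weaker bound survives. Suppose that $a$ is bounded and analytic off $[\Lambda^2,\infty)$, with $a(0)=0$. Suppose also that $|a|\le a_W$ on $[\Lambda^2,s_2]$ and $|a|\le U$ above $s_2$.

Let $z=(1-\sqrt{1-s/\Lambda^2})/(1+\sqrt{1-s/\Lambda^2})$, which has unit modulus on the cut. The standard two-constants theorem [16], applied to $a/z$, gives

$$
|a(s_0)|\le z(s_0)\,a_W^{1-\vartheta}\,U^{\vartheta},\qquad 
\vartheta=\frac2\pi\arctan\sqrt{\frac{\Lambda^2-s_0}{s_2-\Lambda^2}} . \tag{17}
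$$

Here $\vartheta$ is the harmonic measure of $[s_2,\infty)$. For example, $b=3$ and $U=40\,a_W$ give $\Lambda^2|a'(0)|\le0.56\,a_W$, compared with $\tfrac49a_W$ from Eq. (16).

## IV. A Heavy Fourth Generation

Consider a quark of mass $m_4\ge\Lambda/2$, either chiral or vector-like. The second term of Eq. (4) does not interfere with QCD, so

$$
r_4(s)\ge\xi\,|a(s)|^2,\qquad \xi=(g_V^4/g_A^t)^2 .
$$

This holds for all $g_V^q$ and $g_A^4$. When both vanish, $r_4-1=\xi|a|^2$ exactly. Combining with Eqs. (5) and (12), for any window above threshold,

$$
\sup_Wr_4\ \ge\ \exp\!\int_W\omega\ln r_4\,ds\ \ge\ \xi\,e^{-2P}\left[\frac{\hat A(s_0)}{\kappa(s_0)\,\Phi(s_0)}\right]^2 . \tag{18}
$$

The octet mass, its width, its branching fractions and the light-quark couplings have all dropped out, apart from their effect on $P$.

The condensation criterion of Ref. [1] is $g_L^4g_R^4>8\pi^2/3$. Since $(g_V^4)^2=g_L^4g_R^4+(g_A^4)^2$, it implies $\xi>8\pi^2/[3(g_A^t)^2]$.

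We turn to total rates. Let $w(s)$ be the normalized distribution of pairs produced by QCD in $q\bar q$ annihilation at a given collider. The total enhancement of this channel is $\int w\,r_4\ge\xi\int w|a|^2$.

Call a probability density $\mu$ admissible if it lies in some $L^p$ with $p>1$ and $\int\mu\ln(\mu/w)$ is finite. Define $k_\mu$ by Eq. (8), with $\mu$ in place of $\omega$ and a principal value on the real axis. The minimum over all propagators with gap $\Lambda$ is then exactly

$$
\boxed{\;\min_D\int w\left|\frac{a(s)}{a(s_0)}\right|^2ds=\exp\,\sup_\mu B[\mu]\;} \tag{19}
$$

$$
B[\mu]=2\int\mu\ln\frac{s}{s_0}\,ds-\int\mu\ln\frac\mu w\,ds-2\int_{\Lambda^2}^\infty\max(0,-k_\mu)\,dx .
$$

To prove this, note from Eq. (6) that a phase on $x<0$ only increases $|a(s)/a(s_0)|$. We may thus restrict to phases $0\le\delta\le\pi$ supported above $\Lambda^2$. Jensen's inequality and Eq. (6) give

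$$
\ln\int w\left|\frac{a}{a(s_0)}\right|^2\ \ge\ H(\delta,\mu)\equiv2\int\mu\ln\frac s{s_0}-\int\mu\ln\frac\mu w+\frac2\pi\int_{\Lambda^2}^\infty\delta\,k_\mu .
$$

The supremum of $H$ over $\mu$ equals the left side. To see this, take $\mu\propto w|a|^2$ on the set where $w\le N$ and $1/N\le|a|\le N$, and let $N\to\infty$. The minimum of $H$ over $\delta$ is $B[\mu]$, reached by taking $\delta=\pi$ where $k_\mu<0$ and $\delta=0$ elsewhere.

It remains to exchange the two operations. The phases form a convex, weak-$*$ compact set. The function $H$ is concave in $\mu$. It is affine and continuous in $\delta$, because $k_\mu$ is locally in $L^p$ and falls as $x^{-2}$. Fan's minimax theorem [17] states that under these conditions $\min_\delta\sup_\mu H=\sup_\mu\min_\delta H$, which is Eq. (19).

Every trial $\mu$ therefore gives a rigorous floor, and the best one gives the true minimum. The choice $\mu=\omega$ yields a closed form of Szegő type,

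$$
|a(s_0)|^2\le\Phi^2J\int w|a|^2,\qquad J=\exp\int_W\omega\ln\frac\omega w . \tag{20}
$$

Binned data are treated in the same way. Let the bins $j$ partition $W$, with normalized QCD shapes $w_j$, limits $\int_jw_j|a|^2\le N_j$ and weights $\omega_j=\int_j\omega$. Jensen's inequality in each bin turns Eq. (12) into

$$
|a(s_0)|^2\le\Phi^2\prod_jN_j^{\omega_j}\exp\int_j\omega\ln\frac{\omega}{\omega_jw_j}. \tag{21}
$$

## V. Predictions for the Tevatron and the LHC

Let $A$ be the octet contribution to the inclusive Tevatron asymmetry. Gluon fusion and events with the quark coming from the antiproton only dilute $\hat A$. Both $\kappa$ and $|a|$ increase with $s$ below the gap, so it is conservative to evaluate them at the upper edge of each mass bin.

We take the event fractions $p_i$ from the central values of the CDF spectrum [18], with $m_t=172.5$ GeV. To compare with Ref. [1] we set $\sqrt{s_1}=\Lambda=2m_4=1$ TeV. Table I lists the resulting values of Eq. (13). Experimental errors and higher QCD orders are not included.

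| Upper edge (GeV) | $p_i$ | $\kappa_i$ | $s_i/\Lambda^2$ | $\Phi$, $b=2$ | $\Phi$, $b=3$ | $\Phi$, $b=\infty$ | $\Phi\sqrt J$ |
|---|---|---|---|---|---|---|---|
| 400 | .476 | .553 | .160 | .092 | .074 | .044 | .106 |
| 450 | .245 | .744 | .203 | .117 | .095 | .057 | .134 |
| 500 | .115 | .877 | .250 | .146 | .118 | .072 | .167 |
| 550 | .072 | .976 | .303 | .178 | .146 | .090 | .205 |
| 600 | .041 | 1.053 | .360 | .215 | .177 | .111 | .247 |
| 700 | .033 | 1.164 | .490 | .301 | .252 | .167 | .351 |
| 800 | .012 | 1.238 | .640 | .412 | .354 | .250 | .497 |
| $K$ | | | .170 | .100 | .082 | .051 | .116 |

*Table I. The last row is the sum of each column weighted by $p_i\kappa_i$, rounded up. The column $s_i/\Lambda^2$ corresponds to using only masses below the cutoff.*

The remaining $0.6\%$ of events contribute less than $0.005$ to $A$, since a spin-one angular distribution has $|\hat A|\le3/4$. Hence, for $A>0.005$,

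$$
A\le0.005+K\sup_W|a|,\qquad \sup_Wr_4\ge\xi\left(\frac{A-0.005}{K}\right)^2 . \tag{22}
$$

The solutions of Ref. [1] typically have $|g_R^t|\le5$ and $|g_L^t|\lesssim1$, so we take $|g_A^t|\le3$ and $\xi\ge2.9$. For $A=0.16$, the enhancement $r_4$ must reach **6.9** at some pair mass below 2 TeV, **10** below 3 TeV, and **26** if the mass is unrestricted. For $A=0.09$ these floors are multiplied by $0.30$.

To illustrate the total-rate bound, take the model spectrum $w=\frac{315}{128}s^{-4}\beta(3-\beta^2)$ in units $\Lambda=1$, with $b\to\infty$. With $s=1+\tau^2$, the weight is $\omega\,ds=(2/\pi)\,y_0\,d\tau/(y_0^2+\tau^2)$. The mean of $\ln(d^2+\tau^2)$ is then $2\ln(d+y_0)$, and Eq. (20) gives

$$
\Phi^2J=\frac{16\,s_0^2\,(1+y_0)^7}{315\pi\,y_0^3\,\big(y_0+\sqrt{3/2}\big)^2}. \tag{23}
$$

Its square root is the last column of Table I. For $A=0.16$, the total $q\bar q$ rate is at least $5.1\,(3/g_A^t)^2$ times its QCD value. This is lower than the benchmark rates of Ref. [1], but it holds for every line shape, including those dominated by other decay channels.

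The closed form loses little. As $s_0\to0$ it gives $\int w|a|^2\ge2.39\,|a'(0)|^2$, while a contact interaction has $3.94\,|a'(0)|^2$. It is therefore within a factor 1.65 of the exact minimum (19).

For the three windows in Table I, Eq. (14) gives $P\le0.82\,\eta$. As an estimate, a pole at 1.5 TeV with $g_R^t=5$ has $\eta\approx0.24$ from its top width, which lowers the floor (18) by at most about a third. An octet at or below 1 TeV requires either the full Eq. (11) or a smaller $\Lambda$.

The present data leave $A=0.033\pm0.026$. For a vector-like quark with $2m_4=\Lambda=3$ TeV and $b=2$, the same sum extended to the last CDF bin at 1.4 TeV gives $A\le0.012\sup_W|a|$. The central value of $A$ would then require $r_4\ge7.5\,\xi$ somewhere between 3 and 6 TeV. Since $A$ is compatible with zero, no excess is guaranteed.

Finally, the bound can be read in reverse using top pairs alone. For an octet coupled to $t_R$ and not $t_L$, Eq. (4) gives, above 1 TeV,

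$$
r_t\ge|1+v_t|^2+0.83\,|v_t|^2+1.83\,|a|^2\ge0.45+1.83\,|a|^2 .
$$

A limit $r_t\le r_{\max}$ between 1 and 3 TeV therefore implies, for any line shape with a 1 TeV gap,

$$
A\le0.005+0.061\sqrt{r_{\max}-0.45}. \tag{24}
$$

We have not fitted LHC data and claim no new experimental exclusion. Such a fit would use Eq. (21).

## VI. Summary and Conclusions

The link between the top asymmetry and heavy-quark production found in Ref. [1] follows from analyticity, positivity and a mass gap, and it survives arbitrary widths and decay modes. Equation (12) gives the optimal relation between the amplitude below the gap and in any window above it. Equation (19) gives the exact minimum of the integrated rate for any parton luminosity.

Optimality refers to the full class of propagators (2). Dijet limits or known partial widths could strengthen the bounds in a particular model. Octets lighter than the masses at which the asymmetry is measured [19] and $t$-channel exchange are not covered.

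The derivation in Section III does not use color or flavor. It applies to any single $s$-channel mediator of the form (2), for which events above the cutoff constrain the contact interaction through Eqs. (16) and (21).

## References

1. G. Burdman, L. de Lima and R. D. Matheus, Phys. Rev. D **83**, 035012 (2011), arXiv:1011.6380.
2. O. Eberhardt *et al.*, Phys. Rev. Lett. **109**, 241802 (2012).
3. CDF and D0 Collaborations, Phys. Rev. Lett. **120**, 042001 (2018), arXiv:1709.04894.
4. M. Czakon, P. Fiedler and A. Mitov, Phys. Rev. Lett. **115**, 052001 (2015).
5. Y. Bai, J. L. Hewett, J. Kaplan and T. G. Rizzo, arXiv:1101.5203; U. Haisch and S. Westhoff, arXiv:1106.0529.
6. C. Delaunay, O. Gedalia, Y. Hochberg, G. Perez and Y. Soreq, arXiv:1103.2297.
7. R. Barceló, A. Carmona, M. Masip and J. Santiago, arXiv:1106.4054.
8. R. Contino, A. Falkowski, F. Goertz, C. Grojean and F. Riva, arXiv:1604.06444. For top pairs see M. Farina, C. Mondino, D. Pappadopulo and J. T. Ruderman, arXiv:1811.04084.
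9. S. Chang, M. A. Luty, T. Ma, F. Montagno and A. Wulzer, arXiv:2507.15954.
10. C. Englert, G. F. Giudice, A. Greljo and M. McCullough, arXiv:1903.07725; A. Crivellin and M. Hoferichter, arXiv:2211.12516.
11. N. Aronszajn and W. F. Donoghue, J. Analyse Math. **5**, 321 (1956); reviewed in F. Gesztesy and E. Tsekanovskii, arXiv:funct-an/9712004.
12. C. G. Boyd, B. Grinstein and R. F. Lebed, Phys. Rev. Lett. **74**, 4603 (1995); B. V. Geshkenbein, Phys. Rev. D **61**, 033009 (2000); I. Caprini, Eur. Phys. J. C **13**, 471 (2000).
13. M. Cassier and G. W. Milton, arXiv:1610.08592.
14. P. Ferrario and G. Rodrigo, Phys. Rev. D **78**, 094018 (2008).
15. S. M. Flatté, Phys. Lett. B **63**, 224 (1976).
16. T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Sec. 4.3.
17. K. Fan, Proc. Natl. Acad. Sci. USA **39**, 42 (1953).
18. CDF Collaboration, Phys. Rev. Lett. **102**, 222003 (2009), arXiv:0903.2850.
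19. J. A. Aguilar-Saavedra, arXiv:1405.5826.
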